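\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[Regularity of $p$-harmonic mappings by comparison]
{A short proof of regularity for $p$-harmonic mappings into
non-positively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Xiang proved that a stationary $p$-harmonic mapping, $1<p<\infty$,
with relatively compact image in a Cartan--Hadamard manifold is locally
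$C^{1,\alpha}$. We give a short proof by comparing the mapping with one
explicit competitor, a geodesic cone over its boundary values. No monotonicity
formula is used, and the conclusion holds for weakly $p$-harmonic mappings,
without the assumption of stationarity. The same comparison gives the
regularity of minimizing $p$-harmonic mappings into regular geodesic balls,
with no appeal to partial regularity or tangent maps.
\end{abstract}

\maketitle

\section{Introduction and main results}

The critical points of the energy $\int|\nabla u|^p\,d\mu$, $1<p<\infty$, among
mappings between Riemannian manifolds $(M,g)$ and $(N,h)$ are called
$p$-harmonic. They may be discontinuous. This note gives an elementary reason
why singularities do not occur when $N$ is simply connected and non-positively
curved.

\subsection{Background}

For $p=2$, Hildebrandt, Kaul and Widman \cite{hkw} showed that weak solutions
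with values in a regular geodesic ball are smooth. For general targets one has
only partial regularity of minimizers, due to Schoen and Uhlenbeck \cite{su}
when $p=2$, and to Hardt and Lin \cite{hl} and Luckhaus \cite{lu} for all $p$.

For $p\neq2$, two methods have been used to exclude singularities under a
curvature assumption. The first combines partial regularity and dimension
reduction \cite[Theorem 4.5]{hl} with a Liouville theorem for tangent maps; see
Wei and Yau \cite{wy} and Pigola and Veronelli \cite{pv}. The second is the
proof of Guo and Xiang \cite[Theorem 1.1]{gx} for stationary mappings, modelled
on Gromov and Schoen \cite{gs}. It derives a weighted differential inequality
for $d^2(u,Q)$ from variations in the target, and a monotonicity formula with
Riemannian error terms from variations in the domain. The two are then linked
through the quantity $\int_{\partial B_r}|\nabla u|^{p-2}|\partial_ru|^2$ by
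interpolation arguments, one for $p\ge2$ and another for $p<2$. For mappings
with small range and $p\geq 2$, see also Fuchs \cite{fu} and Fardoun and
Regbaoui \cite{fr}.

\subsection{Main results}

We work in the setting of \cite{gx}. The metrics $g$ and $h$ are of class
$C^2$, $\Omega$ is a domain in the interior of $M$, and $n=\dim M$. The
manifold $N$ is connected, complete, and isometrically embedded in $\R^k$ as a
$C^2$ submanifold. Thus its distance $d$ satisfies
\begin{equation}\label{eq:chord}
d(y,z)\le C_K|y-z|\qquad\text{for $y,z$ in a compact set $K\subset N$.}
\end{equation}
We write $W^{1,p}(\Omega,N)$ for the mappings in $W^{1,p}(\Omega,\R^k)$ with
values in $N$ almost everywhere, and $E_p(u)=\int_\Omega|\nabla u|^p\,d\mu$. A
mapping is called \emph{bounded} if its values lie in a compact subset of $N$.

A mapping $u\in W^{1,p}(\Omega,N)$ is \emph{weakly $p$-harmonic} if
\begin{equation}\label{eq:weak}
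\int_\Omega|\nabla u|^{p-2}\langle\nabla u,\nabla\psi\rangle\,d\mu=0
\end{equation}
for all compactly supported $\psi\in W^{1,p}\cap L^\infty(\Omega,\R^k)$ with
$\psi(x)\in T_{u(x)}N$ almost everywhere. It is \emph{stationary} if it is also
critical under variations of the domain. It is \emph{minimizing} if
$E_p(u)\le E_p(v)$ for each \emph{competitor} $v$, that is, for each
$v\in W^{1,p}(\Omega,N)$ equal to $u$ outside a compact subset of $\Omega$.
Minimizing mappings are weakly $p$-harmonic.

Our main result contains \cite[Theorem 1.1]{gx}, where $u$ is assumed to be
stationary.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, and let $N$ be simply connected with non-positive sectional
curvature. Then every bounded weakly $p$-harmonic mapping $u\colon\Omega\to N$
is locally $C^{1,\alpha}$ for some $\alpha\in(0,1)$.
\end{theorem}

Here is the idea. By convexity, $u$ minimizes the energy. Replace it in a ball
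by the geodesic cone over its boundary values, parametrized so as to be
homogeneous of a small degree $\gamma>0$. Compared with degree zero, this saves
tangential energy of order $\gamma$ and costs radial energy of order
$\gamma^{\min\{p,2\}}$. Since $p>1$ there is a net gain, and this gain is
exactly Morrey's condition for H\"older continuity.

Both ingredients have precedents. Convexity of the energy along geodesic
homotopies is classical; see for instance \cite{ks}. Obtaining H\"older
continuity from a strict improvement on the degree zero extension goes back at
least to Almgren's theory of multiple valued functions; see \cite{ds}. The
closest argument we know is the radial comparison lemma of Bouafia, De Pauw and
Wang \cite{bdw}, who use extensions of small positive degree for the $p$-energy
of mappings into Hilbert space. Lemma \ref{lem:cone} below carries their device
over to curved targets.

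As in \cite{gx}, the step from H\"older continuity to $C^{1,\alpha}$ is the
following standard fact, which involves no curvature assumption; compare
\cite[Section 3]{hl}.

\begin{proposition}\label{prop:standard}
A weakly $p$-harmonic mapping which is locally $C^{0,\beta}$, $0<\beta<1$, is
locally $C^{1,\alpha}$ for some $\alpha=\alpha(n,k,p,\beta)\in(0,1)$.
\end{proposition}

The comparison also gives the second regularity theorem of \cite{gx}, which is
proved there by the first of the two methods described above.

\begin{definition}\label{def:regular}
A closed geodesic ball $B_R(P)\subset N$ is \emph{regular} if
$R\sqrt\kappa<\pi/2$ for an upper bound $\kappa\ge0$ of the sectional curvature
on the ball, and if it lies within normal range of each of its points, in the
sense that it meets none of their cut loci.
\end{definition}

\begin{theorem}\label{thm:ball}
Let $1<p<\infty$. Every minimizing $p$-harmonic mapping $u\colon\Omega\to N$
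with values in a regular geodesic ball is locally $C^{1,\alpha}$ for some
$\alpha\in(0,1)$.
\end{theorem}

\subsection{Structure of the paper}

Section \ref{sec:main} proves Theorem \ref{thm:main}, and Section
\ref{sec:ball} adds what is needed for Theorem \ref{thm:ball}. Section
\ref{sec:remarks} comments on the hypotheses. The fact stated in Proposition
\ref{prop:standard} is only quoted in \cite{gx}; for completeness, the appendix
recalls its derivation from the Euclidean theory. The symbol $D$ denotes
derivatives taken with the standard metric of $\R^n$ or of its unit sphere
$\Sph=\partial\B$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $N$ be simply connected with non-positive sectional curvature. By the
Cartan--Hadamard theorem, the mappings
\[
W(y,z)=\exp_y^{-1}z\in T_yN\subset\R^k,\qquad
G_t(y,z)=\exp_y\big(tW(y,z)\big)
\]
are defined for all $y,z\in N$ and are of class $C^1$. Given $\xi\in T_yN$ and
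$\zeta\in T_zN$, the field $J(t)=dG_t(\xi,\zeta)$ is the Jacobi field along the
geodesic from $y$ to $z$ with $J(0)=\xi$ and $J(1)=\zeta$. The Jacobi equation
gives $\langle J'',J\rangle\ge0$, and hence the familiar fact that
\begin{equation}\label{eq:convex}
t\mapsto|J(t)|\quad\text{is convex.}
\end{equation}
We use \eqref{eq:convex} twice, and need nothing else about the curvature.

\begin{lemma}\label{lem:min}
If $u\colon\Omega\to N$ is bounded and weakly $p$-harmonic, then
$E_p(u)\le E_p(v)$ for every bounded competitor $v$.
\end{lemma}

\begin{proof}
The tangential part of $dW(\xi,\zeta)$ is $J'(0)$. So \eqref{eq:convex} gives
\[
\langle\xi,dW(\xi,\zeta)\rangle=\langle J(0),J'(0)\rangle
\le|\xi|\big(|\zeta|-|\xi|\big).
\]
Since $u$ and $v$ are bounded and $W(y,y)=0$, the field $\psi=W(u,v)$ is
admissible in \eqref{eq:weak}. Take $\xi=du(e_i)$ and $\zeta=dv(e_i)$, and sum
over an orthonormal frame $(e_i)$. This gives
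$\langle\nabla u,\nabla\psi\rangle\le|\nabla u||\nabla v|-|\nabla u|^2$ almost
everywhere. By \eqref{eq:weak} and H\"older's inequality,
\[
E_p(u)\le\int_\Omega|\nabla u|^{p-1}|\nabla v|\,d\mu
\le E_p(u)^{1-1/p}E_p(v)^{1/p}.\qedhere
\]
\end{proof}

Next, let $K\subset N$ be compact, let $Q\in K$, and put $H_t(y)=G_t(Q,y)$. By
\eqref{eq:convex} with $J(0)=0$, and by \eqref{eq:chord} with $L=C_K$,
\begin{equation}\label{eq:H}
H_1(y)=y,\qquad|dH_t(\zeta)|\le t|\zeta|,\qquad
|\partial_tH_t(y)|\le L|y-Q|
\end{equation}
for all $t\in(0,1]$, $y\in K$ and $\zeta\in T_yN$.

The remaining two lemmas use only \eqref{eq:H}, and hold for any complete $N$.
We say that a compact set $K\subset N$ \emph{admits contractions} if there is a
constant $L$ such that, for each $Q\in K$, some $N$-valued $C^1$ mapping $H$
defined near $(0,1]\times K$ satisfies \eqref{eq:H}.

\begin{lemma}\label{lem:cone}
Let $1<p\le n$ and let $K$ admit contractions. There are $\gamma\in(0,1)$ and
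$\lambda>1$ such that each $w\in W^{1,p}(\Sph,K)$ is the trace of a bounded
$v\in W^{1,p}(\B,N)$ with
\[
\lambda(n-p+\gamma)\int_{\B}|Dv|^p\le\int_{\Sph}|Dw|^p.
\]
\end{lemma}

\begin{proof}
Let $Q$ be a point of $K$ nearest to the mean value $\bar w\in\R^k$ of $w$.
Then $|w-Q|\le2|w-\bar w|$. By Poincar\'e's inequality on $\Sph$, the function
$b=L|w-Q|$ satisfies $\|b\|_p\le\Lambda\|Dw\|_p$, with $\Lambda$ independent of
$w$. Define
\[
v(s\theta)=H_{s^\gamma}\big(w(\theta)\big),\qquad 0<s\le1,\quad\theta\in\Sph.
\]
By \eqref{eq:H}, $v$ stays within a bounded distance of $K$, has trace $w$, and
satisfies
\[
|Dv|^2\le s^{2\gamma-2}\big(|Dw|^2+\gamma^2b^2\big).
\]
With $q=\min\{p,2\}$ we have
$(|Dw|^2+\gamma^2b^2)^{q/2}\le|Dw|^q+\gamma^qb^q$. Polar coordinates and the
triangle inequality in $L^{p/q}(\Sph)$ therefore give
\[
\int_{\B}|Dv|^p\le\frac{\big(1+(\Lambda\gamma)^q\big)^{p/q}}{n-p+p\gamma}
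\int_{\Sph}|Dw|^p.
\]
In particular $v\in W^{1,p}(\B,N)$, the origin being removable because
$n\ge2$. Since $p>1$ and $q>1$,
\[
\frac{n-p+p\gamma}{\big(1+(\Lambda\gamma)^q\big)^{p/q}}
=n-p+p\gamma+O(\gamma^q)>n-p+\gamma
\]
for small $\gamma>0$. Fix such a $\gamma$, and let $\lambda$ be the ratio of
the left-hand side to the right-hand side.
\end{proof}

\begin{lemma}\label{lem:holder}
Let $K$ admit contractions. If $u\in W^{1,p}(\Omega,K)$ satisfies
$E_p(u)\le E_p(v)$ for every bounded competitor $v\colon\Omega\to N$, then $u$
is locally $C^{0,\beta}$ for some $\beta\in(0,1)$.
\end{lemma}

\begin{proof}
For $p>n$ this is the Sobolev embedding. Let $p\le n$, and take $\gamma$ and
$\lambda$ from Lemma \ref{lem:cone}. Near a given point choose coordinates in
which $g$ is Euclidean at that point. On a small coordinate ball $U$, the
densities $|\nabla f|^p\,d\mu$ and $|Df|^p\,dx$ then differ by a factor of at
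most $\sqrt\lambda$, for every mapping $f$.

For Euclidean balls $B_r(a)\Subset U$ put $E(r)=\int_{B_r(a)}|Du|^p\,dx$. For
almost every $r$, the mapping $w(\theta)=u(a+r\theta)$ lies in
$W^{1,p}(\Sph,K)$, gives the trace of $u$ on $\partial B_r(a)$, and satisfies
$\int_{\Sph}|Dw|^p\le r^{p-n+1}E'(r)$. Let $v$ be its extension from Lemma
\ref{lem:cone}. Replacing $u$ on $B_r(a)$ by $v((x-a)/r)$ produces a bounded
competitor, so
\[
E(r)\le\lambda r^{n-p}\int_{\B}|Dv|^p\le\frac{rE'(r)}{n-p+\gamma}.
\]
As $E$ is absolutely continuous, $r^{-(n-p+\gamma)}E(r)$ is non-decreasing.
Hence $E(r)\le Cr^{n-p+\gamma}$, locally uniformly in $a$. By Morrey's
Dirichlet growth theorem \cite[Chapter III]{gi}, this bound implies that $u$ is
locally $C^{0,\gamma/p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The values of $u$ lie in a compact set, which admits contractions by
\eqref{eq:H}. Lemmas \ref{lem:min} and \ref{lem:holder} show that $u$ is
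locally $C^{0,\beta}$, and Proposition \ref{prop:standard} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:ball}}\label{sec:ball}

In view of Lemma \ref{lem:holder} and Proposition \ref{prop:standard}, Theorem
\ref{thm:ball} follows from the next lemma. In positive curvature, moving
points along geodesics towards $Q$ can increase lengths, so we move them along
a different vector field. It is a multiple of the gradient of
$(1-\cos d(\cdot,Q))/\cos d(\cdot,P)$, a quotient of the kind used by J\"ager
and Kaul \cite{jk} to prove uniqueness of harmonic mappings.

\begin{lemma}
A regular geodesic ball $K=B_R(P)$ admits contractions.
\end{lemma}

\begin{proof}
We may take $\kappa>0$ and rescale, so that $\kappa=1$ and $R<\pi/2$. Fix
$Q\in K$ and put
\[
c=\cos d(\cdot,P),\qquad\varphi=1-\cos d(\cdot,Q),\qquad
X=c\nabla\varphi-\varphi\nabla c.
\]
The functions $c$ and $\varphi$ are $C^2$ near $K$. On $K$ we have
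$c\ge m:=\cos R>0$ and $|X|\le2d(\cdot,Q)$. The Hessian comparison theorem
gives $\Hess c\le-c\,h$ on $K$.

The shortest geodesic between two points of $K$ stays in $K$. Indeed, it
depends continuously on its endpoints. The pairs of interior points for which
it stays in the open ball form a non-empty open set. This set is also
relatively closed, because the concave function $c$ is smallest at an endpoint.
So it contains all pairs of interior points, and the claim follows by
continuity. These geodesics have length at most $2R<\pi$, so Hessian comparison
also gives $\Hess\varphi\ge(1-\varphi)h$ on $K$. Therefore
\begin{equation}\label{eq:X}
\langle\nabla_\zeta X,\zeta\rangle
=c\Hess\varphi(\zeta,\zeta)-\varphi\Hess c(\zeta,\zeta)
\ge c|\zeta|^2\qquad\text{on }K.
\end{equation}

Integrate \eqref{eq:X} along a radius of $K$. For the outer unit normal $\nu$
of $\partial K$ we get
\[
\langle X,\nu\rangle\ge\sin R-|X(P)|=\sin R-\sin d(P,Q)\ge0.
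\]
Hence the flow $\Phi_s$ of the $C^1$ field $-X$ maps $K$ into itself for all
$s\ge0$. By \eqref{eq:X},
$\frac{d}{ds}|d\Phi_s(\zeta)|^2\le-2m|d\Phi_s(\zeta)|^2$, so
$|d\Phi_s(\zeta)|\le e^{-ms}|\zeta|$. Set $H_t=\Phi_s$ with $t=e^{-ms}$. The
first two conditions in \eqref{eq:H} hold, and
\[
|\partial_tH_t(y)|=\frac{|X(\Phi_s(y))|}{mt}=\frac{|d\Phi_s(X(y))|}{mt}
\le\frac{|X(y)|}{m}\le\frac{2C_K}{m}|y-Q|.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The margin $\lambda>1$ in Lemma \ref{lem:cone} absorbs the whole effect of the
metric of $M$. Consequently the H\"older continuity in both theorems holds when
$g$ is merely continuous, with an exponent independent of $g$.

Lemma \ref{lem:min} depends on non-positive curvature. Our argument therefore
does not decide whether every weakly $p$-harmonic mapping into a regular ball
is continuous, as conjectured by Fuchs \cite{fu}. The gradient estimates of
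\cite{gx} are a separate matter and are not treated here.

\appendix

\section{From H\"older continuity to $C^{1,\alpha}$ regularity}

Nothing in this appendix is new. We use the interior estimate for the Euclidean
$p$-Laplace system, due to Uhlenbeck \cite{uh} for $p\ge2$; see Tolksdorf
\cite{to} and Acerbi and Fusco \cite{af} for $1<p<2$. It states that there are
$C$ and $\sigma\in(0,1)$, depending only on $n,k,p$, such that every
$z\in W^{1,p}(B_r,\R^k)$ minimizing $\int_{B_r}|Dz|^p$ for its boundary values
satisfies
\begin{equation}\label{eq:uhl}
\sup_{B_{r/2}}|Dz|+r^\sigma[Dz]_{C^{0,\sigma}(B_{r/2})}
\le C\Big(r^{-n}\int_{B_r}|Dz|^p\Big)^{1/p}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:standard}]
Let $a$ range over a compact subset of a chart. After a linear change of
coordinates, $g$ is Euclidean at $a$. These changes are uniformly bi-Lipschitz,
and all constants below are uniform in $a$. For small $r\le1$ write
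$B_r=B_r(a)$ and $E(r)=\int_{B_r}|Du|^p$.

Let $\Pi(y)$ be the orthogonal projection of $\R^k$ onto $T_yN$, which is $C^1$
in $y$. For $\phi\in W_0^{1,p}\cap L^\infty(B_r,\R^k)$, test \eqref{eq:weak}
with $\psi=\Pi(u)\phi$. Since $\Pi(u)Du=Du$ and $|g_{ij}-\delta_{ij}|\le Cr$,
\begin{equation}\label{eq:frozen}
\Big|\int_{B_r}|Du|^{p-2}Du\cdot D\phi\Big|
\le C\int_{B_r}\big(|Du|^p|\phi|+r|Du|^{p-1}|D\phi|\big).
\end{equation}
Let $z$ be the unique minimizer of $\int_{B_r}|Dz|^p$ in
$u+W_0^{1,p}(B_r,\R^k)$. Then $\int_{B_r}|Dz|^p\le E(r)$. Projection onto the
closed convex hull of $u(B_r)$ does not increase energy, so $z$ takes values in
that hull and $|u-z|\le Cr^\beta$. Take $\phi=u-z$ in \eqref{eq:frozen} and
subtract the equation of $z$. The elementary inequality
\[
(|A|+|A'|)^{p-2}|A-A'|^2\le C\big(|A|^{p-2}A-|A'|^{p-2}A'\big)\cdot(A-A')
\]
yields
\[
\int_{B_r}(|Du|+|Dz|)^{p-2}|Du-Dz|^2\le Cr^\beta E(r).
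\]
It follows that $\int_{B_r}|Du-Dz|^p\le Cr^{\beta/2}E(r)$, directly if $p\ge2$,
and by H\"older's inequality with exponents $2/p$ and $2/(2-p)$ if $p<2$.
Together with \eqref{eq:uhl}, this gives for $\rho\le r/2$
\begin{align}
E(\rho)&\le C\big((\rho/r)^n+r^{\beta/2}\big)E(r),\label{eq:A1}\\
\int_{B_\rho}|Du-Dz(a)|^p
&\le C\big((\rho/r)^{n+p\sigma}+r^{\beta/2}\big)E(r).\label{eq:A2}
\end{align}

Put $\tau=\beta/(2n+2p\sigma)$ and $\delta=\tau p\sigma/2$. Choose
$\vartheta\in(0,1/2]$ with $2C\vartheta^\delta\le1$. By \eqref{eq:A1},
$E(\vartheta r)\le\vartheta^{n-\delta}E(r)$ as soon as
$r^{\beta/2}\le\vartheta^n$. Iteration gives $E(r)\le Cr^{n-\delta}$. Now
\eqref{eq:A2} with $\rho=r^{1+\tau}$ shows that, for all small $\rho$,
\[
\inf_{A\in\R^{k\times n}}\int_{B_\rho}|Du-A|^p
\le Cr^{\tau(n+p\sigma)+n-\delta}=C\rho^{n+p\alpha},
\qquad\alpha=\frac{\tau\sigma}{2(1+\tau)}.
\]
This is Campanato's criterion \cite[Chapter III]{gi} for $Du$ to be locally
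$C^{0,\alpha}$.
\end{proof}

\end{document}
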